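\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[The pluriclosed flow on fibrations]{A short proof of long-time existence for the pluriclosed flow on fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the long-time existence theorems of Fusi, Stanfield and Vezzoni for the pluriclosed flow on nilmanifolds, certain solvmanifolds, torus bundles and more general holomorphic submersions. The solution is compared with a reference metric whose fibres shrink exponentially in time. One application of the Schwarz Lemma and of the maximum principle then suffices, and no curvature tensor has to be computed. The argument also covers all holomorphic principal torus bundles over compact Hermitian manifolds of nonpositive bisectional curvature.
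\end{abstract}

\maketitle

\section{Introduction}

A Hermitian metric on a complex manifold $(M,J)$ is \emph{pluriclosed} when its fundamental form $\omega$ is $\partial\bar\partial$-closed. The \emph{pluriclosed flow} of Streets and Tian \cite{ST10} deforms such metrics by
$$
\frac{\partial}{\partial t}g_t=-{\rm Ric}^{(2)}_{g_t}+Q^1_{g_t}\,.
$$
Here ${\rm Ric}^{(2)}$ denotes the second Chern--Ricci tensor, and $Q^1$ is a nonnegative Hermitian form, quadratic in the Chern torsion. When $M$ is compact, each pluriclosed metric $g_0$ determines a unique maximal solution, whose existence time is conjectured in \cite{ST13} to be
$$
\tau(g_0):=\sup\,\{t>0\mid \text{the Aeppli class }[\omega_0]-tc_1(M)\text{ contains a positive form}\}\,.
$$
We call the flow \emph{immortal on $M$} if the maximal solution is defined on $[0,\infty)$ for every pluriclosed $g_0$. This is known, for instance,
\begin{itemize}
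\item if some Hermitian metric on $M$ has nonpositive bisectional curvature \cite{Str16};
\item on minimal non-K\"ahler surfaces with nonnegative Kodaira dimension \cite{GFJS23};
\item on Oeljeklaus--Toma manifolds \cite{SW25}.
\end{itemize}
Throughout, curvature refers to the Chern connection. Streets has recently proved the conjecture on manifolds which admit a K\"ahler metric \cite{Str26}. Several further classes, which are typically non-K\"ahler, were treated by Fusi, Stanfield and Vezzoni in \cite{FSV26}. Our aim is to give a simpler proof of their results, the first of which is the following.

\begin{thm}[{\cite[Theorem 1.1]{FSV26}}]\label{lie}
Let $\G$ be a Lie group with Lie algebra $\g$, let $J$ be a left-invariant complex structure on $\G$, and let $\Gamma$ be a cocompact lattice. The pluriclosed flow is immortal on $M=\Gamma\backslash\G$ in each of these cases:
\begin{enumerate}
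\item[$1.$] $\g$ is nilpotent;
\item[$2.$] $\g$ is almost-abelian, that is, it has an abelian ideal of codimension one;
\item[$3.$] $\g$ is solvable, with an abelian $J$-invariant nilradical of codimension two.
\end{enumerate}
\end{thm}

We write the lattice on the left, so that left-invariant tensors descend to $M$. No invariance is asked of the initial metric.

The second result concerns torus bundles.

\begin{thm}\label{bundles}
Let $\pi\colon M\to X$ be a holomorphic principal bundle whose structure group is a compact complex torus. If $X$ is compact and has a Hermitian metric $h$ of nonpositive holomorphic bisectional curvature, then the pluriclosed flow is immortal on $M$.
\end{thm}

In \cite[Theorem 1.2]{FSV26} this is proved when $h$ is K\"ahler and the bundle has a connection with parallel curvature forms. We need neither hypothesis. As in \cite[Corollary 1.3]{FSV26}, one obtains the next statement, whose second half is due to Garcia-Fernandez, Jordan and Streets \cite{GFJS23}.

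\begin{cor}\label{surfaces}
The pluriclosed flow is immortal on holomorphic principal torus bundles over compact Riemann surfaces of positive genus, and on compact minimal non-K\"ahler surfaces with nonnegative Kodaira dimension.
\end{cor}

Following \cite{FSV26}, we derive both theorems from a statement about submersions. Its data are:
\begin{itemize}
\item a compact Hermitian manifold $(M,g)$ and a covering $p\colon\widetilde M\to M$, with $\widetilde g:=p^*g$;
\item a holomorphic submersion $\pi\colon\widetilde M\to X$ to a Hermitian manifold $(X,h)$, such that $\pi^*h=p^*\hat h$ for some tensor $\hat h$ on $M$.
\end{itemize}
Write $\cV$ for the kernel of ${\rm d}\pi$ and $\cH$ for its $\widetilde g$-orthogonal complement.

\begin{thm}\label{main}
Let $h$ have nonpositive holomorphic bisectional curvature, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $R^{\widetilde g}(V,H,\cdot,\cdot)=R^{\widetilde g}(\cdot,\cdot,V,H)=0$ and $R^{\widetilde g}(W_1,\overline{W_1},W_2,\overline{W_2})\le0$, for all $V\in\cV$, $H\in\cH$ and $W_1,W_2\in\cV^{1,0}$;
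\item[(b)] near each point, $\cV$ has a frame of commuting real vector fields whose flows preserve $\widetilde g$ and $J$.
\end{enumerate}
Then the pluriclosed flow is immortal on $M$, and each solution satisfies $g_t\ge c\,{\rm e}^{-2Kt}g$ for some constants $c,K>0$.
\end{thm}

Case (a) contains \cite[Theorem 1.4]{FSV26}. In that theorem $p$ is regular, $\pi$ is a Hermitian submersion, and the deck transformations permute the fibres of $\pi$. They therefore preserve $\widetilde g$, $\cV$ and $\cH$, so that $\pi^*h=\widetilde g(\cdot_{\cH},\cdot_{\cH})$ descends to $M$.

The argument of \cite{FSV26}, which builds on \cite{GFJS23,SW25}, has two stages. A Schwarz Lemma for $\pi$ bounds $\tr_{g_t}\hat h$, and this bound is fed into a second Schwarz Lemma for $\tr_{g_t}g$. We use instead the Hermitian metrics
$$
k_\epsilon:=\hat h+\epsilon^2g\,,\qquad \epsilon\in\R\setminus\{0\}\,,
$$
and let $\epsilon={\rm e}^{-Kt}$. The single function $u=\tr_{g_t}k_\epsilon$ turns out to satisfy
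$$
\left(\frac{\partial}{\partial t}-\Delta_{g_t}\right)u\le 2\epsilon^2(Cu-K)\tr_{g_t}g\,,
$$
with $C$ independent of $K$. Hence $u$ stays bounded once $K$ is large. The curvature estimate behind this inequality is immediate in case (a). In case (b) it follows by rescaling the fibre coordinates and observing that $k_\epsilon$ is even in $\epsilon$. Both devices have well-known precedents. Reference metrics with shrinking fibres are standard for the normalized K\"ahler--Ricci and Chern--Ricci flows \cite{SoT07,TWY15}, and the rescaling is the one by which Cheeger and Gromov collapse with bounded curvature \cite{CG86}.

\medskip
The larger saving is in Theorems \ref{lie} and \ref{bundles}. Most of \cite{FSV26} is devoted to verifying (a), a condition sensitive to the choice of $g$. This takes formulas for the Chern curvature of Lie groups and of torus bundles and, in cases 2 and 3 of Theorem \ref{lie}, specially chosen metrics together with results of \cite{AL19,BF24,Par21}. We keep the fibrations of \cite{FSV26}, but verify (b), which holds for every invariant metric because the fibres are orbits of an abelian group. All those steps are thus avoided. Two substantial results are quoted here, as they are in \cite{FSV26}: Streets' extension criterion \cite{Str16} and, for nilmanifolds only, an algebraic theorem of Arroyo and Nicolini \cite{AN22}.

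\section{Proof of Theorem \ref{main}}

Given a Hermitian metric $k$ and real tangent vectors $\xi,\eta$ at the same point, we denote the unnormalized bisectional curvature by
$$
B^k(\xi,\eta):=R^k(\xi,J\xi,J\eta,\eta)=4R^k(\xi^{1,0},\xi^{0,1},\eta^{1,0},\eta^{0,1})\,.
$$
Let $\{g_t\}_{t\in[0,T)}$ solve the pluriclosed flow on $M$, and let $\Delta_{g_t}=g_t^{i\bar j}\partial_i\partial_{\bar j}$. We need two facts about the flow.

\smallskip
\noindent\emph{The Schwarz Lemma} \cite[Lemma 6.2]{Str16}. For a fixed Hermitian metric $k$ and a $g_t$-orthonormal basis $e_1,Je_1,\dots,e_n,Je_n$,
\begin{equation}\label{schwarz}
\left(\frac{\partial}{\partial t}-\Delta_{g_t}\right)\tr_{g_t}k\le\sum_{i,j=1}^nB^k(e_i,e_j)\,,\qquad\text{where }\ \tr_{g_t}k=\sum_{i=1}^n|e_i|_k^2\,.
\end{equation}
This is the Chern--Lu formula \cite{Lu68} for the identity map, combined with $Q^1\ge0$.

\smallskip
\noindent\emph{The extension criterion} \cite[Theorems 1.7 and 1.8]{Str16}, \cite[\S9.8.1]{GFS21}. If $T<\infty$ and $g_t\ge\lambda g_0$ on $[0,T)$ for some $\lambda>0$, then the solution extends smoothly past $T$. The references assume $T<\tau(g_0)$, but this follows from the lower bound. Indeed, let $\rho$ be a $(1,1)$-form representing $c_1(M)$ and take $\delta>0$ with $\lambda\omega_0-\delta\rho>0$. For all $t<T$, the form $\omega_t-\delta\rho$ is positive and lies in $[\omega_0]-(t+\delta)c_1(M)$, so $\tau(g_0)\ge T+\delta$.

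\smallskip
The hypotheses of Theorem \ref{main} enter only through the next lemma, in which $|\cdot|_\epsilon$ is the norm of $k_\epsilon=\hat h+\epsilon^2g$.

\begin{lem}\label{key}
Under the assumptions of Theorem $\ref{main}$, there is $C>0$ such that
\begin{equation}\label{estimate}
B^{k_\epsilon}(\xi,\eta)\le C\epsilon^2\left(|\xi|_g^2\,|\eta|_\epsilon^2+|\xi|_\epsilon^2\,|\eta|_g^2\right)
\end{equation}
for all $\epsilon\in(0,1]$ and all tangent vectors $\xi,\eta$ at any point of $M$.
\end{lem}

\begin{proof}[Proof of Theorem $\ref{main}$]
Choose constants $A>\max_M\tr_{g_0}(\hat h+g)$ and $K>CA$. Put $\epsilon={\rm e}^{-Kt}$ and $u=\tr_{g_t}k_\epsilon$. Since $\frac{\partial}{\partial t}k_\epsilon=-2K\epsilon^2g$, inequalities \eqref{schwarz} and \eqref{estimate} give
$$
\left(\frac{\partial}{\partial t}-\Delta_{g_t}\right)u\le\sum_{i,j=1}^nB^{k_\epsilon}(e_i,e_j)-2K\epsilon^2\tr_{g_t}g\le2\epsilon^2(Cu-K)\tr_{g_t}g\,.
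$$
Initially $u<A$. If $u$ reached the value $A$ for a first time at some point of $M$, the left-hand side would be nonnegative there and the right-hand side negative. Thus $u<A$ on $M\times[0,T)$, and
$$
g_t\ge A^{-1}k_\epsilon\ge A^{-1}{\rm e}^{-2Kt}g\,.
$$
By the extension criterion, a maximal solution has $T=\infty$.
\end{proof}

\begin{proof}[Proof of Lemma $\ref{key}$]
The map $({\rm d}\pi,{\rm id})$ realizes $T^{1,0}\widetilde M$ as a holomorphic subbundle of $\pi^*T^{1,0}X\oplus T^{1,0}\widetilde M$, on which $\pi^*h\oplus\epsilon^2\widetilde g$ induces the metric $p^*k_\epsilon$. Curvature decreases in holomorphic subbundles \cite[Ch.~0, \S5]{GH94} and $B^h\le0$, so
\begin{equation}\label{gauss}
B^{k_\epsilon}(\xi,\eta)\le\epsilon^2B^g(\xi,\eta)\,,\qquad\epsilon\ne0\,.
\end{equation}
The constants $C_i$ below do not depend on $\epsilon$, $\xi$ or $\eta$.

\smallskip
\noindent\emph{Case} (a). The splitting $\cV\oplus\cH$ descends to $M$, where $\cV$ is the kernel of $\hat h$. By compactness, $|\xi_{\cH}|_g\le C_1|\xi|_{\hat h}\le C_1|\xi|_\epsilon$, and likewise for $\eta$. Condition (a) gives $B^g(\xi_{\cV},\eta_{\cV})\le0$ and
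\begin{align*}
B^g(\xi,\eta)&=B^g(\xi_{\cV},\eta_{\cV})+B^g(\xi_{\cV},\eta_{\cH})+B^g(\xi_{\cH},\eta)\\
&\le C_2\left(|\xi|_g^2\,|\eta_{\cH}|_g^2+|\xi_{\cH}|_g^2\,|\eta|_g^2\right).
\end{align*}
Together with \eqref{gauss}, this proves \eqref{estimate}.

\smallskip
\noindent\emph{Case} (b). As $M$ is compact, it is enough to prove \eqref{estimate} near a given point, where we identify $M$ with $\widetilde M$. Take real coordinates $(x,y)$, ranging over a box, in which the commuting frame of $\cV$ consists of the fields $\partial/\partial y^a$. The matrices of $\hat h$, $g$ and $J$ then depend on $x$ alone. Recall that $\cV$ is $J$-invariant and is the kernel of $\hat h$. Hence, for $\epsilon\neq0$, in the rescaled coordinates $(x,\epsilon y)$ we have
$$
k_\epsilon=\begin{pmatrix}\hat h_{xx}+\epsilon^2g_{xx}&\epsilon g_{xy}\\ \epsilon g_{yx}&g_{yy}\end{pmatrix},\qquad
J=\begin{pmatrix}J_{xx}&0\\ \epsilon J_{yx}&J_{yy}\end{pmatrix},
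$$
where the blocks are those of the original coordinates. Both matrices are smooth in $(x,\epsilon)$ across $\epsilon=0$. The first is still positive definite there, because $\hat h_{xx}$ and $g_{yy}$ are.

In any real chart, the components of the Chern curvature are universal polynomials in the inverse of the metric and the derivatives of order at most two of the metric and of $J$. So the components of $R^{k_\epsilon}$ in the rescaled coordinates are also smooth functions of $(x,\epsilon)$ across $\epsilon=0$. A vector $\xi$ with components $(\xi',\xi'')$ in the coordinates $(x,y)$ has components $(\xi',\epsilon\xi'')$ in the rescaled ones. Therefore
$$
B^{k_\epsilon}(\xi,\eta)=F(q,v)\,,\qquad q:=(x,\xi',\eta')\,,\quad v:=(\epsilon,\epsilon\xi'',\epsilon\eta'')\,,
$$
for a function $F$ which is defined and smooth for all $q$ and all $v$. It has two properties.
\begin{itemize}
\item $F(q,0)\le0$. To see this, fix $\xi,\eta$ and let $\epsilon\to0$ in \eqref{gauss}.
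\item $F(q,-v)=F(q,v)$. When the first entry of $v$ is nonzero this follows from $k_{-\epsilon}=k_\epsilon$, and in general by continuity.
\end{itemize}
The Taylor expansion of $F$ in $v$ thus has a nonpositive constant term and no linear term. On each compact set, then, $F(q,v)\le C_3|v|^2$.

By homogeneity, we may assume in \eqref{estimate} that $|\xi|_\epsilon=|\eta|_\epsilon=1$. For $x$ in a compact set and $\epsilon\in[0,1]$, the matrix of $k_\epsilon$ displayed above is uniformly positive definite, so $(q,v)$ stays in a fixed compact set. Moreover, $1=|\xi|_\epsilon^2\le|\xi|^2_{\hat h+g}\le C_4|\xi|_g^2$ and $|\xi''|^2\le C_4|\xi|_g^2$, and likewise for $\eta$. We conclude that
$$
B^{k_\epsilon}(\xi,\eta)\le C_3\,\epsilon^2\left(1+|\xi''|^2+|\eta''|^2\right)\le2C_3C_4\,\epsilon^2\left(|\xi|_g^2+|\eta|_g^2\right),
$$
which is \eqref{estimate}.
\end{proof}

\section{Proof of Theorem \ref{lie}}

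Passing to the universal cover, we take $\G$ to be simply connected. Integrability of $J$ means that
\begin{equation}\label{nijenhuis}
[JY,JZ]=[Y,Z]+J[JY,Z]+J[Y,JZ]\,,\qquad Y,Z\in\g\,.
\end{equation}
The three cases are instances of one statement.

\begin{prop}\label{ideal}
Suppose that $\g$ has a $J$-invariant abelian ideal $\f i$ such that $\g/\f i$ is abelian or of real dimension two. Then the pluriclosed flow is immortal on $M=\Gamma\backslash\G$.
\end{prop}

\begin{proof}
Let $X$ be the simply connected Lie group with Lie algebra $\g/\f i$, and let $\pi\colon\G\to X$ be the homomorphism integrating the projection. Identity \eqref{nijenhuis} passes to $\g/\f i$, so $X$ has a left-invariant complex structure for which $\pi$ is a holomorphic submersion. Choose any left-invariant Hermitian metrics $\widetilde g$ on $\G$ and $h$ on $X$. Both $\widetilde g$ and $\pi^*h$ are left-invariant, and so descend to $M$.

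If $\g/\f i$ is abelian, then $(X,h)$ is a flat $\C^m$. Otherwise $X$ is diffeomorphic to $\R^2$, and $h$ is a complete K\"ahler metric of constant Gauss curvature. This constant cannot be positive, since $X$ is noncompact. In both cases $B^h\le0$.

Finally, the right-invariant vector fields given by a basis of $\f i$ form a frame of $\cV$. They commute because $\f i$ is abelian. Their flows are left translations, which preserve $\widetilde g$ and $J$. Hence Theorem \ref{main}(b) applies.
\end{proof}

It remains to exhibit $\f i$.

\subsection{Nilmanifolds}

\begin{proof}[Proof of Theorem $\ref{lie}$, case $1$]
We may assume that $M$ has a pluriclosed metric. Averaging then produces a left-invariant one \cite{FG04,Ug07}. By \cite[Theorem 1.2]{AN22}, a nilmanifold with an invariant pluriclosed structure is at most $2$-step nilpotent. In other words, the centre $\f z$ of $\g$ contains $[\g,\g]$.

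Put $\f i:=\f z+J\f z$. For $Y,Z\in\f z$, identity \eqref{nijenhuis} gives $[JY,JZ]=0$, so $\f i$ is abelian. It is $J$-invariant and contains $[\g,\g]$, hence it is an ideal with abelian quotient. Proposition \ref{ideal} applies.
\end{proof}

\subsection{Ideals of codimension two}

\begin{proof}[Proof of Theorem $\ref{lie}$, cases $2$ and $3$]
In case 3, apply Proposition \ref{ideal} to the nilradical.

In case 2, let $\f a$ be an abelian ideal of codimension one. Its dimension is odd, so $\g=\f a+J\f a$, and $\f i:=\f a\cap J\f a$ is abelian, $J$-invariant and of codimension two. We recall why it is an ideal (cf.\ \cite[Lemma 4.1]{AL19}). For $Y\in\f a$ and $Z\in\f i$ we have $[Y,Z]=[Y,JZ]=0$, and \eqref{nijenhuis} becomes $J[JY,Z]=[JY,JZ]$. Both brackets in this identity belong to $\f a$, whence $[JY,Z]\in\f i$. Proposition \ref{ideal} applies again.
\end{proof}

\section{Proof of Theorem \ref{bundles}}

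\begin{proof}[Proof of Theorem $\ref{bundles}$]
The structure group acts on $M$ by biholomorphisms. Averaging any Hermitian metric over it gives an invariant Hermitian metric $g$. The fundamental vector fields of a real basis of its Lie algebra form a frame of $\cV$, commute, and preserve $g$ and $J$. Now use Theorem \ref{main}(b) with $\widetilde M=M$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{surfaces}$]
A compact Riemann surface of positive genus carries a flat or hyperbolic K\"ahler metric, so the first assertion is a case of Theorem \ref{bundles}.

A compact minimal non-K\"ahler surface $S$ of Kodaira dimension $\kappa\ge0$ has a finite unramified cover which is a principal elliptic bundle over a curve of positive genus. See \cite[V.5 and VI.1]{BHPV04} for $\kappa=0$ and \cite[Lemmas 1 and 2]{Br94} for $\kappa=1$. A solution on $S\times[0,T)$ with $T<\infty$ lifts to this cover, where it obeys the lower bound of Theorem \ref{main}. It therefore has a uniform positive lower bound on $S$, and extends past $T$.
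\end{proof}

\end{document}
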